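\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz, enumerate, geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\DeclareMathOperator{\ex}{ex}

\title{How leaves control the connected extremal number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Caro, Patk\'os, and Tuza, Jiang, Liu, and Salia proved that for every $k$-vertex tree $T$ and large $n$, some connected $n$-vertex $T$-free graph has at least $(1/4-o_k(1))kn$ edges, and that the constant $1/4$ is best possible. We give a short, self-contained proof of both statements. The new ingredient is a single construction showing that a tree with $L$ leaves is avoided by connected graphs of average degree at least $L-3-o(1)$. A tree with few leaves has two large color classes, so it is avoided by a complete bipartite graph instead.
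\end{abstract}

\section{Introduction}
The extremal number $\ex(n,F)$ of a graph $F$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $F$. For a $k$-vertex tree $T$, Erd\H{o}s and S\'os~\cite{erdos} conjectured that $\ex(n,T)\le \frac{(k-2)n}{2}$, a bound that Erd\H{o}s and Gallai~\cite{EG} had established for paths. The conjecture was proved in 2026 by GPT-6 Astra; see Riordan and Scott~\cite{RS} for a simplified account. We will not need this result.

The bound is attained by disjoint copies of $K_{k-1}$, so one may ask how much is lost when the host graph has to be connected. Write $\ex_c(n,T)$ for the largest size of a connected $n$-vertex $T$-free graph. Kopylov~\cite{kopylov} determined this function for paths, where the loss is negligible when $k$ and $n/k$ are large. To measure the worst loss over all trees, Caro, Patk\'os, and Tuza~\cite{CPT} introduced a constant $\gamma$, which in the notation of~\cite{JLS} is given by
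\begin{equation}\label{eq:gamma}
\gamma:=\lim_{k\to\infty}\gamma_k,\qquad\text{where}\qquad
\gamma_k:=\min_{T}\ \limsup_{n\to\infty}\frac{\ex_c(n,T)}{(k-2)n/2}
\end{equation}
and $T$ ranges over the $k$-vertex trees. They showed that $\frac13\le\gamma\le\frac23$, and Jiang, Liu, and Salia found the exact value.

\begin{theorem}[Jiang, Liu, and Salia~\cite{JLS}]\label{thm:gamma}
The limit in~\eqref{eq:gamma} exists, and $\gamma=\frac12$.
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the lower bound in the following explicit form, whose right-hand side is $(\frac14-o_k(1))kn$ whenever $n/k\to\infty$.

\begin{theorem}\label{thm:lower}
If $T$ is a tree on $k\ge5$ vertices and $n\ge 2k$, then
\[\ex_c(n,T)\ge\frac{(k-4)(n-2k)}{4}.\]
\end{theorem}

The proof in~\cite{JLS} distinguishes three cases according to the degree of a barycenter of $T$. When this degree is three, it studies the embeddings of $T$ in two families of host graphs, with several clique sizes, until it finds large disjoint spiders in $T$. We count leaves instead. Either both color classes of $T$ have at least about $k/4$ vertices, and a complete bipartite graph avoids $T$, or $T$ has at least about $k/2$ leaves, and a chain of cliques avoids $T$.

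Complete bipartite hosts, as well as cliques strung together by paths, were already used by Caro, Patk\'os, and Tuza~\cite{CPT}, and the idea of playing the first kind of host against cliques with long paths attached appears in~\cite{JLS}. Our contribution is the choice of parameters for the chain. If the cliques are placed just far enough apart, one clique must hold all vertices of $T$ of degree at least three. The length of the connecting paths can then be added to the size of the cliques, and this pays for the vertices spent on the paths.

As in~\cite{CPT,JLS}, the upper bound comes from brooms. The broom $B(k,d)$ consists of a $d$-vertex path and $k-d$ further leaves attached to one of its ends.

\begin{theorem}\label{thm:broom}
If $2\le d\le k-1$ and $n\ge k^d$, then
\[\ex_c(n,B(k,d))\le\max\{k-d,\,d-1\}\cdot\frac n2.\]
\end{theorem}

Our proof of this bound is a shortened version of the maximum degree argument in~\cite{CPT,JLS}. Jiang, Liu, and Salia also determine $\ex_c(n,B(k,d))$ exactly for $k\ge d+2\ge8$ and large $n$. That finer result is not needed for Theorem~\ref{thm:gamma}, and we do not reprove it.

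Taking $d=\ceil{k/2}$ in Theorem~\ref{thm:broom} gives $\ex_c(n,B(k,d))\le kn/4$ for large $n$. Together with Theorem~\ref{thm:lower}, this yields
\[\frac12-\frac1{k-2}\le\gamma_k\le\frac12+\frac1{k-2}\qquad\text{for all }k\ge5,\]
and Theorem~\ref{thm:gamma} follows.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:prelim} describes the chain of cliques and proves two standard facts. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:broom} in Section~\ref{sec:broom}. We close with a question in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The leaves of a tree}
It is well known that a tree with an unbalanced bipartition has many leaves.

\begin{proposition}\label{prop:leaves}
If a tree on $k\ge2$ vertices has $L$ leaves and its smaller color class has $s$ vertices, then $L+2s\ge k+1$.
\end{proposition}
\begin{proof}
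The degrees of the $k-s$ vertices in the other class sum to $k-1$. At most $L$ of these degrees equal one and the rest are at least two, so $k-1\ge2(k-s)-L$.
\end{proof}

\subsection{Construction of the chain of cliques}
\noindent\textbf{The family $\mathsf{C}_{n,x,\ell}$.} Let $x\ge\ell\ge1$ and $m=\floor{\frac{n}{x+\ell-1}}$. Along a path on $n$ vertices, mark $m$ disjoint intervals of $x$ vertices each, leaving $\ell-1$ unmarked vertices between consecutive intervals. Turn each marked interval into a clique, and call the resulting connected graph $\mathsf{C}_{n,x,\ell}$; see Figure~\ref{fig:chain}. By \emph{the cliques} of this graph we mean the marked intervals. Three properties are immediate.
\begin{enumerate}[(i)]
\item Every vertex outside the cliques has degree at most two.
\item Vertices in different cliques are at distance at least $\ell$.
\item At most two edges leave each clique, and they are bridges.
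\end{enumerate}
Since $x(x-1)=(x-\ell)(x+\ell-1)+\ell(\ell-1)$, we have
\begin{equation}\label{eq:edges}
e(\mathsf{C}_{n,x,\ell})\ge m\binom x2\ge\frac{x-\ell}{2}\cdot m(x+\ell-1)\ge\frac{(x-\ell)(n-x-\ell)}{2}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \a in {0,4.6,9.2}{
  \draw[line width=1pt] (\a,0) circle (0.8);
  \node at (\a,0) {$K_x$};
  \draw[line width=1pt] (\a+0.8,0)--(\a+3.8,0);
  \foreach \b in {0.8,1.55,2.3,3.05}{\fill (\a+\b,0) circle (0.07);}
  \node at (\a+2.3,0.45) {\small $\ell-1$ vertices};
}
\fill (3.8,0) circle (0.07);
\fill (8.4,0) circle (0.07);
\node at (13.6,0) {$\cdots$};
\end{tikzpicture}
\caption{The graph $\mathsf{C}_{n,x,\ell}$.}
\label{fig:chain}
\end{figure}

\subsection{Other tools}
The upper bound uses a known consequence of the Erd\H{o}s--Gallai theorem on long cycles~\cite{EG}. To keep the note self-contained, we include a direct proof. It is a standard count with P\'osa's rotations~\cite{posa}, and we claim no novelty for it.

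\begin{lemma}\label{lem:path}
Let $t\ge0$, and let $G$ be a connected $n$-vertex graph with more than $tn/2$ edges. Then every vertex $v$ of $G$ starts a path with more than $t$ vertices.
\end{lemma}
\begin{proof}
Let $H$ be a subgraph of $G$ with $e(H)>t|V(H)|/2$ and with as few vertices as possible. Every nonempty set $S\subseteq V(H)$ meets more than $t|S|/2$ edges of $H$, as otherwise we could delete $S$. Take a shortest path from $v$ to $V(H)$, ending at $u$, and a longest path $P$ in $H$ starting at $u$. These two paths share only $u$, so it suffices to show that $p:=|V(P)|$ exceeds $t$.

Let $S$ be the set of last vertices of the paths in $H$ that start at $u$ and have vertex set $V(P)$. Consider any such path $u_1\dots u_p$. By maximality, each neighbor of $u_p$ in $H$ is some $u_i$ with $i<p$, and then the path $u_1\dots u_iu_pu_{p-1}\dots u_{i+1}$ shows that $u_{i+1}\in S$. Hence every vertex of $S$ has at most $|S|$ neighbors in $H$, all of them on $P$. The number of edges of $H$ meeting $S$ is therefore
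\[\frac12\Big(\sum_{w\in S}d_H(w)+e_H\big(S,V(P)\setminus S\big)\Big)\le\frac{|S|^2+|S|(p-|S|)}{2}=\frac{p|S|}{2},\]
so $p>t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Let $L$ be the number of leaves of $T$, and let $s$ be the size of its smaller color class. The following claim is the key step.

\begin{claim}\label{claim:leaves}
If $L\ge4$, then $\ex_c(n,T)\ge\frac{(L-3)(n-2k)}{2}$.
\end{claim}
\begin{poc}
Call a vertex of degree at least three in $T$ a \emph{branch vertex}; there is one since $L\ge4$. Let $P$ be a longest path in $T$ whose ends are branch vertices, where a single branch vertex counts as such a path. Put
\[\ell:=|V(P)|\qquad\text{and}\qquad x:=L+\ell-3.\]
No vertex of $P$ is a leaf of $T$, so $L+\ell\le k$ and $x+\ell\le2k$. By~\eqref{eq:edges}, it suffices to show that $\mathsf{C}_{n,x,\ell}$ is $T$-free.

Suppose that $T\subseteq\mathsf{C}_{n,x,\ell}$. Any two branch vertices are at distance at most $\ell-1$, so by (i) and (ii) they all lie in one clique $Q$. By (iii), a path that leaves $Q$ cannot return to it, so $Q$ contains all of $P$. Again by (iii), $T-Q$ has at most two components. Having no branch vertex, each of them is a pendant path of $T$ and contains just one leaf of $T$. Thus $Q$ contains at least $L-2$ leaves of $T$ besides the $\ell$ vertices of $P$. This gives $|Q|\ge L-2+\ell>x$, a contradiction.
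\end{poc}

By Proposition~\ref{prop:leaves} we have $(L-3)+2(s-1)\ge k-4$, so one of the two summands is at least $\frac{k-4}{2}>0$.

\smallskip

\noindent\textbf{Case 1.} $L-3\ge\frac{k-4}{2}$. Then $L\ge4$, and Claim~\ref{claim:leaves} gives the required bound.

\smallskip

\noindent\textbf{Case 2.} $s-1\ge\frac{k-4}{4}$. Then $s\ge2$, so $K_{s-1,n-s+1}$ is connected. It is $T$-free, because a copy of $T$ would have an entire color class in the side of size $s-1$. It has $(s-1)(n-s+1)\ge\frac{(k-4)(n-2k)}{4}$ edges. \qed

\section{Proof of Theorem~\ref{thm:broom}}\label{sec:broom}
Let $G$ be a connected $n$-vertex graph with more than $\max\{k-d,d-1\}\cdot\frac n2$ edges, and let $v$ be a vertex of maximum degree $\Delta$. Then $\Delta\ge k-d+1$. To find $B(k,d)$ in $G$, we need a $d$-vertex path that starts at $v$ and misses at least $k-d$ neighbors of $v$.

\smallskip

\noindent\textbf{Case 1.} $\Delta\ge k-1$. Lemma~\ref{lem:path} with $t=d-1$ provides a $d$-vertex path starting at $v$. It misses at least $\Delta-(d-1)\ge k-d$ neighbors of $v$.

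\smallskip

\noindent\textbf{Case 2.} $\Delta\le k-2$. At most $1+\Delta+\dots+\Delta^{d-2}<k^d\le n$ vertices lie within distance $d-2$ of $v$. As $G$ is connected, some vertex is at distance exactly $d-1$ from $v$. A shortest path from $v$ to this vertex has $d$ vertices and contains only one neighbor of $v$, so it misses $\Delta-1\ge k-d$ of them. \qed

\section{Concluding remarks}\label{sec:remarks}
Jiang, Liu, and Salia~\cite{JLS} suggest looking for parameters of a tree that govern its connected extremal number. Claim~\ref{claim:leaves} shows that the number of leaves always gives a lower bound, and this bound is nearly sharp for some trees. Indeed, if $2\le d\le\frac{k+1}{2}$, then $B(k,d)$ has $L=k-d+1$ leaves, and Theorem~\ref{thm:broom} gives $\ex_c(n,B(k,d))\le\frac{(L-1)n}{2}$ for large $n$. Does every tree $T$ with $L\ge3$ leaves satisfy $\ex_c(n,T)\ge\frac{(L-1)n}{2}-O_T(1)$?

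\begin{thebibliography}{9}
\bibitem{CPT} Y.~Caro, B.~Patk\'os, and Zs.~Tuza. Connected Tur\'an number of trees. \emph{Ars Math. Contemp.} 24 (2024), \#P4.01. arXiv:2208.06126.

\bibitem{erdos} P.~Erd\H{o}s. Extremal problems in graph theory. In \emph{Theory of Graphs and its Applications (Proc. Sympos. Smolenice)}, 1964, 29--36.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{JLS} S.~Jiang, H.~Liu, and N.~Salia. How connectivity affects the extremal number of trees. \emph{J. Combin. Theory Ser. B} (2024). arXiv:2303.10400.

\bibitem{kopylov} G.~N.~Kopylov. Maximal paths and cycles in a graph. \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{RS} O.~Riordan and A.~Scott. A short proof of the Erd\H{o}s--S\'os Conjecture. arXiv:2609.15893, 2026.
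\end{thebibliography}

\end{document}
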